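# A tight lower bound for convex minimization from gradient signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that an algorithm must minimize a smooth convex function of $d$ variables, but observes only the signs of its partial derivatives. For fixed $d$, nested bisection reaches accuracy $\varepsilon$ with $O(\log^d(1/\varepsilon))$ such queries, while the best known lower bound was $\Omega(\log(1/\varepsilon))$. We close this gap by proving an $\Omega(\log^d(1/\varepsilon))$ lower bound for randomized algorithms in every dimension. We also show that $d^d$ queries are needed when $\log(1/\varepsilon)$ is a fixed polynomial in $d$, so this oracle admits no analogue of the ellipsoid method. The fixed-dimension bound remains tight if the coordinate axes are replaced by any fixed finite spanning set of directions.

## 1 Introduction

A convex function of one variable can be minimized by bisection, which needs only the sign of the derivative. In $d$ dimensions, the corresponding information is the vector of signs of the partial derivatives. It says, for each variable, whether a small increase would help or hurt. Sign vectors drive methods such as Rprop [RB93] and signSGD [BWAA18], and they are all that one learns by asking each player of a potential game which way they would like to move.

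The known way to reach high accuracy from this information is to nest bisections. Nesterov proposed such a method for the square [PS19, CKGL24], and Gladin et al. extended it to the cube in any dimension [GKP+20]. Each step of a bisection on the last variable solves a subproblem in the other $d-1$ variables. For fixed $d$, this takes $O(\log^d(1/\varepsilon))$ queries.

This is far more than other oracles require. With full gradients, $O(d\log(d/\varepsilon))$ queries suffice [NY83]. Even signs of directional derivatives allow $\mathrm{poly}(d,\log(1/\varepsilon))$ queries, provided that the algorithm may choose the directions [KNT21, BJKM23]. Anikin et al. recently studied the sign vector oracle itself [AGZG26]. They determined when greedily shrinking a box is correct, showed that it can fail on strongly convex quadratics, and proved an $\Omega(\log(1/\varepsilon))$ lower bound. To our knowledge, no better bound in fixed dimension was known. In particular, it was open whether some cutting-plane method can work with gradient signs alone.

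**Our contribution.** We show that no such method exists, and that nested bisection is optimal in every fixed dimension. If $\log(1/\varepsilon)\ge Cd^4\log d$ for an absolute constant $C$, then every randomized algorithm needs more than
$$\left(\frac{\log(1/\varepsilon)}{800\,d^3}\right)^{d}$$
queries (Theorem 18). The query complexity for fixed $d$ is therefore $\Theta(\log^d(1/\varepsilon))$. The hard functions are infinitely differentiable and strongly convex.

The proof starts from a *search game* with $d$ levels, in which each useful query to one level costs a new binary search at the level below. The difficulty is to realize this game with a convex function. Every partial derivative must change sign somewhere, and an algorithm can locate these changes to very high precision. Their positions would normally reveal the higher levels of the game.

We remove this leak in two steps. First, we construct a *mask* (Definition 9), a small correction to a vector field that makes its signs exactly independent of the levels that a query has not reached. The masked field need not be a gradient. Second, we build a random convex function whose gradient has the same signs as the masked field at all of the algorithm's queries, with high probability.

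The reduction works for any set of directions that has a mask, and we show that every finite spanning set has one (Theorem 21). So the polynomial algorithms mentioned above cannot be run with a set of directions that is fixed in advance. We also derive lower bounds for coordinate line search, and for finding fixed points of contractions from the direction of displacement.

**Related work.** Two-dimensional lower bounds for nested binary search were proved by Kirkpatrick and Snoeyink for compositions of monotone functions [KS95], by Demaine and Langerman for unimodal arrays [DL05], and by Etessami et al. for Tarski fixed points [EPRY20]. The idea of hiding each step of one binary search behind another comes from this line of work. In higher dimensions, nested binary search has often turned out not to be optimal. The exponent of the logarithm for Tarski fixed points grows only logarithmically with the dimension [CGL+26], and fixed points of $\ell_\infty$-contractions can be found with polynomially many queries [CLY24].

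Basu, Kerger, and Molinaro proved lower bounds that are quadratic in $d$ for convex feasibility with one-bit first-order oracles [BKM25]. Their oracles are strong enough to simulate cutting-plane methods. Our passage from a vector field to a gradient adapts the cutoff construction in Alberti's Lusin-type theorem for gradients [Alb91]. We use a random grid, and we keep track of second derivatives in order to preserve convexity.

## 2 Preliminaries

**Notation.** Logarithms are to base two. We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm. The function $\mathrm{sgn}$ takes values in $\{-1,0,1\}$ and acts on vectors entrywise. For $z\in\mathbb R^d$ we write $z_{>k}=(z_{k+1},\dots,z_d)$, and the empty vector has norm zero. We put $\mathrm{Cube}(z,w)=\{z':\|z'-z\|_\infty\le w\}$. The notation $O^*(\cdot)$ hides a factor of at most $C^d$, where $C$ is an absolute constant.

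**The sign problem.** Let $V$ be an $m\times d$ matrix of rank $d$ with no zero row. Its rows are the directions in which the algorithm sees signs.

**Definition 1 ($V$-SignMin).** An instance is a convex function $f:\mathbb R^d\to\mathbb R$ that has a $1$-Lipschitz gradient and a global minimizer in $[-1,1]^d$. A query at $x\in\mathbb R^d$ returns $\mathrm{sgn}(V\nabla f(x))$. Given $\varepsilon>0$, the task is to output a point $x$ with $f(x)\le\min f+\varepsilon$.

We write SignMin for the main case, in which $V$ is the identity. A randomized algorithm must succeed with probability at least $2/3$ on every instance, and we count its queries in the worst case. Queries and outputs may lie outside the cube, so our lower bounds also apply to minimization over the cube.

**Nested bisection.** The following upper bound is essentially the multidimensional dichotomy of [GKP+20]. Appendix A gives a short proof of a version that uses nothing but signs.

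**Theorem 2.** *For fixed $d$ and $V$, there is a deterministic algorithm for $V$-SignMin that makes $O(\log^d(1/\varepsilon))$ queries.*

**Parameters.** The lower bound depends on a real parameter $N$. From now on we assume that $d\ge2$ and
$$N\ge\max\{d^{C_0d},\,m^{100}\},\tag{1}$$
where $C_0\ge100$ is a sufficiently large absolute constant. The number of queries that we will rule out is
$$Q=\left(\tfrac1{16}\log N\right)^d .$$
By (1), each of $d$, $m$, $\log N$, and $Q$ is at most $N^{1/100}$. The same holds for each of the finitely many factors hidden by $O^*$ below.

Each level $k\in\{1,\dots,d\}$ has a *window* $w_k$, a *height* $h_k$, a *mesh* $r_k$, and a *radius* $b_k$, given by
$$w_k=N^{-4(d+1-k)},\qquad h_k=Nw_k,\qquad r_k=N^3w_k,\qquad b_k=1-\frac{k}{2d}.$$
Note that $w_{k+1}=Nr_k$, $h_k\le N^{-3}$, and $r_k\le N^{-1}$.

## 3 The Search Game

Level $k$ of the game hides a surface $z_k=\phi_k(z_{>k})$. The surface of level $d$ is a single number, which the player must find. A query learns about a level only if it lies very close to the surfaces of all lower levels.

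**Secrets.** For each point $v$ of the grid $r_k\mathbb Z^{d-k}$ we define a *secret* $\xi_k(v)$. It is uniform in $[-h_k/2,h_k/2]$ if $\|v\|_\infty\le b_k$, and it is zero otherwise. All secrets are independent. Level $d$ has one secret, which we call $\xi_d$.

Fix a $C^\infty$ function $\beta:\mathbb R\to[0,1]$ that vanishes outside $(-1,1)$ and satisfies $\sum_{n\in\mathbb Z}\beta(t-n)=1$. For $y\in\mathbb R^{d-k}$ define
$$\phi_k(y)=\sum_v\xi_k(v)\prod_i\beta\!\left(\frac{y_i-v_i}{r_k}\right).$$
This is a convex combination of at most $2^{d-k}$ secrets, all of which have $\|v-y\|_\infty<r_k$. Hence
$$|\phi_k|\le h_k/2,\qquad\|\nabla\phi_k\|=O^*(h_k/r_k),\qquad\|\nabla^2\phi_k\|=O^*(h_k/r_k^2),\tag{2}$$
and $\phi_k(y)=0$ whenever $\|y\|_\infty\ge b_k+r_k$.

**Definition 3 (Answers).** Let $\mathsf{Ans}_{d+1}$ be empty. For $(z_k,y)\in\mathbb R\times\mathbb R^{d-k}$, let
$$\mathsf{Ans}_k(z_k,y)=\begin{cases}\mathrm{sgn}(z_k-\phi_k(y))&\text{if }|z_k-\phi_k(y)|\ge w_k,\\ \big(\phi_k(y),\ \mathsf{Ans}_{k+1}(y)\big)&\text{otherwise.}\end{cases}$$

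The radii were chosen to decrease so that distant points reveal nothing.

**Lemma 4.** *If $\|z\|_\infty\ge b_k+r_k$, then $\mathsf{Ans}_k(z)$ does not depend on the secrets.*

*Proof.* We use downward induction on $k$. Write $z=(z_k,y)$. If $|z_k|\ge b_k+r_k$, then $|z_k|>h_k/2+w_k$, and so the answer is $\mathrm{sgn}(z_k)$. Otherwise $k<d$ and $\|y\|_\infty\ge b_k+r_k\ge b_{k+1}+r_{k+1}$. Then $\phi_k(y)=0$, and $\mathsf{Ans}_{k+1}(y)$ does not depend on the secrets by induction. ∎

**The game.** To make an induction over the levels possible, we let each query return the answers on a small cube.

**Definition 5 ($\mathsf{Search}_k$).** The secrets of levels $k,\dots,d$ are drawn at random. A query at $z\in\mathbb R^{d-k+1}$ returns the restriction of $\mathsf{Ans}_k$ to $\mathrm{Cube}(z,w_k)$. The player wins by outputting a number within $3w_d$ of $\xi_d$.

Let $\mathrm{win}_k(q)$ be the supremum of the winning probabilities of players who make at most $q$ queries. By averaging, it makes no difference whether the players are randomized.

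Call a query $(z_k,y)$ a *hit* if $|z_k-\phi_k(y)|\le3w_k$, and a *miss* otherwise. We use two facts about the replies.

- The reply to a miss is the constant function $\mathrm{sgn}(z_k-\phi_k(y))$. This is because, by (2), $\phi_k$ differs from $\phi_k(y)$ by at most $w_k$ on $\mathrm{Cube}(y,w_k)$.
- The reply to any query is determined by the secrets $\xi_k(v)$ with $\|v-y\|_\infty<2r_k$, together with the restriction of $\mathsf{Ans}_{k+1}$ to $\mathrm{Cube}(y,w_k)$.

**Fresh hits.** A hit $(z_k,y)$ is *new* if $\|y-y'\|_\infty\ge3r_k$ for every earlier hit $(z'_k,y')$. It is *fresh* if it is new and $\|y\|_\infty\le b_k-r_k$. The next lemma shows that a fresh hit costs $\Omega(\log N)$ queries on average.

**Lemma 6.** *A deterministic player who makes at most $q$ queries in $\mathsf{Search}_k$ obtains more than $8q/\log N$ fresh hits with probability at most $N^{-1/4}$.*

*Proof.* Fix the secrets of the levels above $k$. We may assume that the player makes exactly $\lfloor q\rfloor$ queries, and has a next move after any sequence of replies, even an inconsistent one.

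For $\sigma\in\{+1,-1,\mathsf{hit}\}^{\lfloor q\rfloor}$, define the *$\sigma$-run* as follows. At a step labelled $\pm1$, we reply with that constant and read no secrets. At a step labelled $\mathsf{hit}$, with query $(z_k,y)$, we read the secrets $\xi_k(v)$ with $\|v-y\|_\infty<2r_k$ and give the true reply. Define the fresh steps of the $\sigma$-run as above, treating the steps labelled $\mathsf{hit}$ as the hits. The real run is the $\sigma$-run for its own sequence of outcomes $\sigma$.

Fix $\sigma$, and consider a fresh step with query $(z_k,y)$. Some grid point $v$ has weight at least $2^{-d}$ in $\phi_k(y)$. Since $\|v-y\|_\infty<r_k$, we have $\|v\|_\infty\le b_k$, and $\xi_k(v)$ has not been read before. So, conditioned on the run so far, $\xi_k(v)$ is uniform on an interval of length $h_k$ and independent of the other secrets. The conditional probability that the step really is a hit is therefore at most
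$$6w_k\cdot2^d/h_k\le N^{-1/2}.$$
Whether it is a hit is determined by the secrets read at that step.

Let $T=\lfloor8q/\log N\rfloor+1$. The probability that the $\sigma$-run has at least $T$ fresh steps, of which the first $T$ really are hits, is at most $N^{-T/2}$. Since $N^{T/4}\ge4^q$, a union bound over $\sigma$ gives $3^qN^{-T/2}\le N^{-T/4}\le N^{-1/4}$. ∎

**Removing a level.** We now show that only fresh hits give new information about the next level.

**Lemma 7.** *If $k<d$ and $q\le Q$, then $\mathrm{win}_k(q)\le\mathrm{win}_{k+1}(8q/\log N)+N^{-1/4}$.*

*Proof.* Given a deterministic player for $\mathsf{Search}_k$, we construct a player for $\mathsf{Search}_{k+1}$. She draws the secrets of level $k$ herself, simulates the given player, and returns his output. She can reply to misses without help. For a hit $(z_k,y)$, she needs $\mathsf{Ans}_{k+1}$ on $\mathrm{Cube}(y,w_k)$.

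Every hit is either new or within distance $3r_k$ of an earlier hit. Following these links backwards from $(z_k,y)$ leads to a new hit $(z^0_k,y^0)$ with $\|y-y^0\|_\infty\le3qr_k$. Since $3qr_k+w_k\le w_{k+1}$, we have
$$\mathrm{Cube}(y,w_k)\subseteq\mathrm{Cube}(y^0,w_{k+1}).$$
It therefore suffices for her to learn $\mathsf{Ans}_{k+1}$ on $\mathrm{Cube}(y^0,w_{k+1})$ whenever a new hit occurs. There are two cases.

1. If the hit is fresh, then she queries $y^0$.
2. If it is not fresh, then every point of this cube has sup norm at least $b_k-r_k-w_{k+1}\ge b_{k+1}+r_{k+1}$. By Lemma 4, she knows the answers without making a query.

She gives up if she needs more than $8q/\log N$ queries. By Lemma 6, this happens with probability at most $N^{-1/4}$. ∎

After $d-1$ applications of Lemma 7, a budget of $Q$ queries in $\mathsf{Search}_1$ becomes a budget of at most $\frac1{16}\log N$ queries in $\mathsf{Search}_d$. There we treat the output as one more query, so that winning requires a hit. The first hit at level $d$ is fresh, and $8(\frac1{16}\log N+1)/\log N<1$. By Lemma 6, the player wins with probability at most $N^{-1/4}$. Adding up the errors gives the following.

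**Theorem 8.** $\mathrm{win}_1(Q)\le dN^{-1/4}$.

## 4 The Mask

We will encode level $k$ in the $k$-th entry of a vector $g$, in such a way that $|g_k|$ is bounded away from zero unless the query is close to the $k$-th surface. After a linear change of variables, the algorithm will see the signs of $VAg$ for a matrix $A$ of our choice.

If the columns of $A$ shrink rapidly, then these signs are dominated by the early entries of $g$. They are not determined by them, however. By moving $g_1$ until a sign changes, an algorithm can measure the later entries. The purpose of a mask is to prevent this.

**Definition 9 (Mask).** A *$\tau$-mask* for $V$ consists of an invertible $d\times d$ matrix $A$ and a map $\mu:[-3,3]^d\to\mathbb R^d$ with the following properties.

- **(M1)** The map $\mu$ is $\tau$-Lipschitz, and $\|\mu(g)\|\le\tau$ for all $g$.
- **(M2)** For every $k$, if $|g_k|\ge\tau$, then $\mathrm{sgn}\big(VA(g+\mu(g))\big)$ is determined by $g_1,\dots,g_k$.

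The *size* of the mask is $\Delta=\max\{\|A\|,\|A^{-1}\|\}$.

**The construction.** In this section $V$ is the identity and $0<\tau\le(2d)^{-d}$. Put $\lambda=\tau^6$, $\eta_k=\lambda^{k(k-1)/2}$, and $t_i=i/d$, and let
$$A_{ik}=\eta_k\,t_i^{k-1}.$$
Thus $Ag$ lists the values of the polynomial $\sum_k\eta_kg_kt^{k-1}$ at $t_1,\dots,t_d$. We will perturb this polynomial so that, when $|g_k|\ge\tau$, the later entries of $g$ only multiply it by a positive factor.

Let $\gamma(s)=s/\max\{s^2,\tau^2\}$. This function is bounded by $1/\tau$, is $\tau^{-2}$-Lipschitz, and equals $1/s$ when $|s|\ge\tau$. Define polynomials in $t$ by $P_0=0$, $R_0=1$, and
$$P_k=P_{k-1}+g_kR_{k-1},\qquad R_k=\lambda^kt\,\big(R_{k-1}+\gamma(g_k)P_{k-1}\big).\tag{3}$$
The degree of $P_d$ is at most $d-1$, so we can define $\mu$ by
$$P_d(t)=\sum_{k=1}^d\eta_k\big(g_k+\mu_k(g)\big)t^{k-1}.$$
The $i$-th entry of $A(g+\mu(g))$ is then $P_d(t_i)$.

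**Correctness.** The polynomial $P_k$ depends only on $g_1,\dots,g_k$, so (M2) follows from the next lemma.

**Lemma 10.** *If $|g_k|\ge\tau$, then $\mathrm{sgn}\,P_d(t)=\mathrm{sgn}\,P_k(t)$ for all $t\in[0,1]$.*

*Proof.* Fix $t\in[0,1]$. Since $\gamma(g_k)=1/g_k$, equation (3) gives $R_k=\lambda^ktP_k/g_k$. Hence $|R_k|\le\tau|P_k|$.

Suppose that $|R_j|\le\tau|P_j|$ for some $j$ with $k\le j<d$. Then
$$|P_{j+1}-P_j|\le3\tau|P_j|\le\tfrac12|P_j|.$$
So $P_{j+1}$ has the same sign as $P_j$, including when $P_j=0$, and $|P_j|\le2|P_{j+1}|$. Moreover,
$$|R_{j+1}|\le\lambda(\tau+1/\tau)|P_j|\le(4\lambda/\tau)|P_{j+1}|\le\tau|P_{j+1}|.$$
The lemma follows by induction. ∎

**Lemma 11.** *The map $\mu$ satisfies (M1).*

*Proof.* Unfold (3) as a sum over paths that start at $R_0$ and end at $P_d$. A path is specified by the set $Y\subseteq\{1,\dots,d-1\}$ of indices $j\geq1$ at which it visits $R_j$. It contributes
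$$t^{|Y|}\,\lambda^{\sum_{j\in Y}j}\,\pi_Y(g).$$
Here $\pi_Y$ is a product of $a$ factors of the form $\gamma(g_j)$ and $a+1$ factors of the form $g_j$, where $a$ is the number of $j\in Y$ with $j-1\notin Y\cup\{0\}$.

Suppose that $|Y|=k-1$. If $a=0$, then $Y=\{1,\dots,k-1\}$, and the contribution is $\eta_kg_kt^{k-1}$. Now let $a\ge1$. The $l$-th smallest element of $Y$ is at least $l$, and it is at least $l+1$ if it is one of the elements counted by $a$. So $\sum_{j\in Y}j\ge k(k-1)/2+a$. Thus $\mu_k$ is a sum of terms $\lambda^e\pi_Y$ with $e\ge a\ge1$.

Every factor of $\pi_Y$ is bounded by $1/\tau$ and is $\tau^{-2}$-Lipschitz. So the supremum and the Lipschitz constant of $\pi_Y$ are both at most $(2a+1)\tau^{-2a-2}\le2d\,\tau^{-4a}$. For $\lambda^e\pi_Y$, both are at most $2d\tau^2$. There are fewer than $2^{d-1}$ such terms over all $k$, and $d2^d\tau^2\le\tau$. ∎

**Size.** We have $\|A\|\le d$. The columns of the inverse of the Vandermonde matrix $(t_i^{k-1})$ are the coefficient vectors of the Lagrange polynomials $\prod_{j\ne i}(t-t_j)/(t_i-t_j)$. Each has $\ell_1$-norm at most $(2d)^{d-1}$. Hence $\|A^{-1}\|\le(2d)^d/\eta_d\le\tau^{-3d^2}$, which completes the proof of the following theorem.

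**Theorem 12.** *For $0<\tau\le(2d)^{-d}$, the identity matrix has a $\tau$-mask of size at most $\tau^{-3d^2}$.*

## 5 The Hard Function

In this section $V$ is arbitrary, and $(A,\mu)$ is a $\tau$-mask for $V$ of size $\Delta$, where $\tau=w_1=N^{-4d}$. We first encode the secrets in a vector field, and then replace this field by the gradient of a convex function.

**The field.** Fix a nondecreasing $C^\infty$ function $S:\mathbb R\to[-1,1]$ with $S'\le2$ and $S(u)=\mathrm{sgn}(u)$ for $|u|\ge1$. Let $\chi:\mathbb R^d\to[0,1]$ be a product of $d$ copies of a fixed $C^\infty$ cutoff, so that $\chi=1$ on $[-1,1]^d$ and $\chi=0$ outside $(-2,2)^d$. Define
$$\Phi_k(z)=\chi(z)\,\phi_k(z_{>k}),\qquad u_k(z)=\frac{z_k-\Phi_k(z)}{w_k},\qquad G_k(z)=z_k+h_kS(u_k(z)).$$

We say that level $k$ is *blocked* at $z$ if $|u_k(z)|\ge1$. In this case $G_k(z)=z_k+h_k\,\mathrm{sgn}(u_k(z))$. Since $|\Phi_k|\le h_k/2$, it follows that
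$$|G_k(z)|\ge h_k/2\ge\tau\quad\text{whenever level $k$ is blocked at $z$.}\tag{4}$$

Let $\mathrm{clip}$ be the projection onto $[-3,3]^d$. The *masked field* is
$$\widetilde G(z)=G(z)+\mu\big(\mathrm{clip}(G(z))\big).$$
Its signs can be computed by a player of the search game.

**Lemma 13.** *The vector $\mathrm{sgn}(VA\widetilde G(z))$ is determined by $z$ and $\mathsf{Ans}_1(z)$.*

*Proof.* If $\|z\|_\infty\ge2$, then $\chi(z)=0$, and so $\widetilde G(z)$ does not depend on the secrets. Otherwise $G(z)\in[-3,3]^d$, the projection has no effect, and (M2) applies. There are two cases.

1. Suppose that $\|z\|_\infty\le1$, so that $\Phi_j(z)=\phi_j(z_{>j})$ for all $j$. If no level is blocked, then $\mathsf{Ans}_1(z)$ lists all of these values, and they determine $G(z)$. Otherwise, let $k$ be the first blocked level. Then $\mathsf{Ans}_1(z)$ gives $\Phi_j(z)$ for $j<k$, as well as $\mathrm{sgn}(u_k(z))$. These determine $G_1(z),\dots,G_k(z)$, which is enough by (4) and (M2).

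2. Suppose that $|z_k|>1$ for some $k$. For $j<k$ we have $\|z_{>j}\|_\infty>1\ge b_j+r_j$, and so $\Phi_j(z)=0$. Level $k$ is blocked, with $\mathrm{sgn}(u_k(z))=\mathrm{sgn}(z_k)$. So $z$ alone determines $G_1(z),\dots,G_k(z)$, which is again enough. ∎

**From a field to a gradient.** Let $H$ be an antiderivative of $S$, and define
$$F_0(z)=\tfrac12\|z\|^2+\sum_{k=1}^dh_kw_k\,H(u_k(z)),\qquad E=\widetilde G-\nabla F_0.$$
The surfaces have very small slope and curvature. As a result, $F_0$ is convex and the masked field is close to its gradient. The calculation is in Appendix B.

**Lemma 14.** *The following hold for every choice of the secrets.*

1. $\frac34I\preceq\nabla^2F_0\preceq O^*(N)\,I$ *everywhere.*
2. *The fields $G-\nabla F_0$ and $E$ are bounded by $O^*(N^{-5})$, and they are $O^*(N^{-1})$-Lipschitz.*

The error $E$ need not be a gradient. We only need to reproduce it, very accurately, at the few points that the algorithm visits. The next lemma, proved in Appendix C, does this without knowing those points. The error decreases exponentially in $M$, while the Hessian grows only linearly in $M$.

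**Lemma 15.** *Let $E:\mathbb R^d\to\mathbb R^d$ be bounded by $\alpha$ and $L$-Lipschitz. Let $M\ge1$ be an integer, and let $0<p<1/4$. There is a random $C^\infty$ function $\psi$ with the following properties.*

1. *For every outcome, $\|\nabla\psi\|=O^*(\alpha M/p)$ and $\|\nabla^2\psi\|=O^*((\alpha+L)M/p^2)$ everywhere.*
2. *For each fixed $z$, we have $\|\nabla\psi(z)-E(z)\|\le L\sqrt d\,2^{-M}$ with probability at least $1-2dp(M+1)$.*

We apply this lemma to our field $E$ with
$$M=\lceil2mQ+\log N\rceil\le N^{3/100},\qquad p=N^{-1/10},$$
and we set $F=F_0+\psi$. By Lemma 14, we have $\|\nabla\psi\|\le N^{-4}$, $\|\nabla^2\psi\|\le1/4$, and $L\sqrt d\le1$. The minimizer of $F$ reveals the top secret.

**Lemma 16.** *We always have $\frac12I\preceq\nabla^2F\preceq N^2I$. The minimizer $z^*$ of $F$ satisfies $\|z^*\|\le1$ and $|z^*_d-\xi_d|<w_d$.*

*Proof.* The Hessian bounds follow from Lemma 14 and $\|\nabla^2\psi\|\le1/4$. Since $\nabla F(z^*)=0$, we have
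$$\|G(z^*)\|\le\|G(z^*)-\nabla F_0(z^*)\|+\|\nabla\psi(z^*)\|\le2N^{-4}<h_d/2.$$
So $|z_k^*|\le|G_k(z^*)|+h_k\le2N^{-3}$ for all $k$. This gives $\|z^*\|\le1$ and $\Phi_d(z^*)=\xi_d$. By (4), level $d$ is not blocked at $z^*$, which is the last claim. ∎

**The instance.** Choose $\theta$ uniformly from $[0,1]^d$, independently of everything else. Define
$$z(x)=N\Delta\,A^{\mathsf T}x-\theta,\qquad f(x)=(N\Delta)^{-4}\,F(z(x)).$$
Suppose that $\varepsilon\le N^{-12}\Delta^{-4}$. Lemma 16 gives
$$\varepsilon I\preceq\tfrac12N^{-2}\Delta^{-4}I\preceq\nabla^2f\preceq I,$$
and the minimizer of $f$ has norm at most $(1+\sqrt d)/N\le1$. So $f$ is a valid instance, and it is $C^\infty$ and $\varepsilon$-strongly convex. A query at $x$ returns $\mathrm{sgn}\big(VA\nabla F(z(x))\big)$.

If $f(x)\le\min f+\varepsilon$, then $\frac14\|z(x)-z^*\|^2\le(N\Delta)^4\varepsilon\le w_d^2$. So every correct output $x$ satisfies
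$$|z(x)_d-\xi_d|<3w_d.\tag{5}$$

**Correctness.** Fix a deterministic algorithm that makes at most $Q$ queries. Its *ideal run* is the run in which each query $x$ receives the reply $\mathrm{sgn}\big(VA\widetilde G(z(x))\big)$. This run depends on the secrets and on $\theta$, but not on the additional randomness in $\psi$.

By Lemma 13, a player of $\mathsf{Search}_1$ who draws $\theta$ can carry out the ideal run with at most $Q$ queries. Hence, by Theorem 8, the output of the ideal run satisfies (5) with probability at most $dN^{-1/4}$.

It remains to show that the real run is likely to equal the ideal run. We use two events.

1. *All signs have a margin.* Let $n$ be a row of $VA$, scaled to unit length. By Lemma 14, the function $s\mapsto\langle n,\widetilde G(z+sn)\rangle$ increases at rate at least $1/2$, for every $z$. It therefore lies in $[-2^{-M},2^{-M}]$ only on an interval of length at most $4\cdot2^{-M}$. The projection of $[0,1]^d$ along $n$ has $(d-1)$-dimensional volume at most $\sqrt d$. So, for fixed secrets and fixed $x$,
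$$\Pr_\theta\Big[\,|\langle n,\widetilde G(z(x))\rangle|\le2^{-M}\Big]\le4\sqrt d\,2^{-M}.$$
The decision tree of the algorithm has at most $3^{mQ}$ query nodes. Thus, except with probability $m\,3^{mQ}\cdot4\sqrt d\,2^{-M}\le4m\sqrt d/N$, we have $|\langle n,\widetilde G(z(x))\rangle|>2^{-M}$ for every row and every point $x$ that the algorithm could query.

2. *The gradient is accurate along the ideal run.* Fix the secrets and $\theta$, which fixes the queries of the ideal run. We have $\nabla F-\widetilde G=\nabla\psi-E$. By Lemma 15, except with probability $2dp(M+1)Q\le4N^{-1/20}$, we have $\|\nabla F(z(x))-\widetilde G(z(x))\|\le2^{-M}$ at all of these queries.

If both events occur, then every query of the ideal run receives the same reply from $f$, and so the two runs coincide. The algorithm therefore succeeds with probability at most
$$dN^{-1/4}+4m\sqrt d/N+4N^{-1/20}<\tfrac13 .$$
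The distribution of $f$ does not depend on the algorithm, so this bound extends to randomized algorithms by averaging. We obtain the following reduction.

**Theorem 17.** *Suppose that (1) holds, that $V$ has an $N^{-4d}$-mask of size $\Delta$, and that $\varepsilon\le N^{-12}\Delta^{-4}$. Then every randomized algorithm for $V$-SignMin makes more than $(\frac1{16}\log N)^d$ queries. This holds even if $f$ is promised to be $C^\infty$ and $\varepsilon$-strongly convex.*

**Query complexity.** For the coordinate directions, Theorem 12 provides a mask with $\Delta\le N^{12d^3}$. We may therefore define $N$ by $\varepsilon=N^{-50d^3}$. Condition (1) then holds as soon as $\log(1/\varepsilon)\ge50C_0d^4\log d$. This gives our main result.

**Theorem 18.** *There is an absolute constant $C$ such that the following holds. If $d\ge2$ and $\log(1/\varepsilon)\ge Cd^4\log d$, then every randomized algorithm for SignMin makes more than*
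$$\left(\frac{\log(1/\varepsilon)}{800\,d^3}\right)^d\ge d^d$$
*queries, even on $C^\infty$ functions that are $\varepsilon$-strongly convex.*

Together with Theorem 2, this determines the complexity in every fixed dimension.

**Theorem 19.** *For every fixed $d\ge2$, the deterministic and randomized query complexities of SignMin are both $\Theta(\log^d(1/\varepsilon))$.*

## 6 Other Oracles

**Arbitrary directions.** One might hope to do better by also observing signs along diagonals, or along a fine net of directions. The next lemma, proved in Appendix D, shows that no fixed finite set of directions changes the exponent. Its proof replaces the explicit polynomials of Section 4 by a compactness argument.

**Lemma 20.** *For every $V$ and all sufficiently small $\tau>0$, there is a $\tau$-mask for $V$ of size at most $\tau^{-3\cdot2^d}$.*

For fixed $V$, this lets us apply Theorem 17 with $\log N=\Theta(\log(1/\varepsilon))$. Theorem 2 supplies the matching upper bound.

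**Theorem 21.** *For every fixed $d\ge2$ and every fixed $V$, the deterministic and randomized query complexities of $V$-SignMin are both $\Theta(\log^d(1/\varepsilon))$.*

**Coordinate line search.** A *$B$-bit line search* takes a point $x\in[-1,1]^d$ and an index $i$. It returns the best value in $[-1,1]$ for the $i$-th variable when the others are held fixed, rounded down to a multiple of $2^{-B}$. This is the basic step of coordinate minimization, and it is the best-response oracle of a potential game.

For strictly convex $f$, the reply is the largest multiple of $2^{-B}$ in $[-1,1]$ at which $\partial_if\le0$, or $-1$ if there is none. Binary search finds it with $B+2$ sign queries.

**Corollary 22.** *Under the assumptions of Theorem 18, every randomized algorithm that accesses $f$ through $B$-bit line searches needs more than $\frac1{B+2}\big(\log(1/\varepsilon)/(800d^3)\big)^d$ of them.*

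**Contractions.** Fearnley et al. find fixed points of contractions by a nested binary search that is guided by the direction of displacement [FGMS20]. For Euclidean contractions, the ellipsoid method is much faster, but it uses the whole displacement vector [STW93]. Our bound shows that the signs of this vector do not suffice.

Let $f$ be one of our hard functions, and let $T(x)$ be the projection of $x-\nabla f(x)$ onto $[-1,1]^d$. Then $T$ is a Euclidean contraction of the cube with factor $1-\varepsilon$, and its fixed point is the minimizer of $f$. The vector $\mathrm{sgn}(T(x)-x)$ is determined by $x$ and $\mathrm{sgn}\nabla f(x)$. Every point within distance $\varepsilon$ of the fixed point is a correct output for SignMin.

**Corollary 23.** *The lower bound of Theorem 18 also holds for finding a point within distance $\varepsilon$ of the fixed point of a Euclidean contraction $T$ of $[-1,1]^d$, using queries that return $\mathrm{sgn}(T(x)-x)$.*

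## 7 Conclusion

When only gradient signs are available, every additional variable multiplies the cost of smooth convex minimization by a factor of order $\log(1/\varepsilon)$. This rules out algorithms that make $\mathrm{poly}(d,\log(1/\varepsilon))$ queries, and also those that make $g(d)\log^{c}(1/\varepsilon)$ queries for any function $g$ and constant $c$.

The leading constant is still unknown: it is $d^{-O(d)}$ in our lower bound and $2^{O(d^2)}$ for nested bisection. Our hard functions have condition number polynomial in $1/\varepsilon$, and it would be interesting to find the exact dependence on the condition number when the dimension is large.

Our proof does not cover line searches of infinite precision, or comparisons between the values of $f$ at two distant points of an axis-parallel line. Does either of these oracles admit a polynomial algorithm?

## A Proof of Theorem 2

We may assume that $V$ is the identity. Otherwise, choose $d$ independent rows of $V$ as coordinate axes, and rescale the domain and the function by constants that depend on $V$.

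For $x\in[-1,1]^d$, define
$$\mathrm{gap}_k(x)=\sum_{i\le k}\big(x_i\,\partial_if(x)+|\partial_if(x)|\big).$$
This is the maximum of $\langle\nabla f(x),x-x'\rangle$ over the points $x'$ of the cube with $x'_{>k}=x_{>k}$. By convexity, $f(x)-\min f\le\mathrm{gap}_d(x)$.

We describe a procedure that, given $k$, the values $x_{>k}$, and $\delta\in(0,1)$, finds a point with $\mathrm{gap}_k(x)\le\delta$. For $k=0$ there is nothing to do. For $k\ge1$, put $\delta'=\delta^2/(25d)$. Given $s\in[-1,1]$, let $x(s)$ be the result of a recursive call with $x_k=s$ and accuracy $\delta'$. After each call we query the sign of $\partial_kf(x(s))$.

If $\partial_kf(x(-1))\ge0$ or $\partial_kf(x(1))\le0$, then the $k$-th term of the gap vanishes at that point, and we return it. Otherwise, bisection finds $s<s'\le s+\delta'$ such that $x=x(s)$ and $x'=x(s')$ satisfy $\partial_kf(x)<0\le\partial_kf(x')$.

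A convex function with a $1$-Lipschitz gradient satisfies
$$\|\nabla f(x')-\nabla f(x)\|^2\le\langle\nabla f(x')-\nabla f(x),\,x'-x\rangle$$
[Nes04, Theorem 2.1.5]. The first $k-1$ coordinates contribute at most $\mathrm{gap}_{k-1}(x)+\mathrm{gap}_{k-1}(x')\le2\delta'$ to the right-hand side. The $k$-th contributes at most $2\sqrt d\,\delta'$, and the others contribute nothing. Hence $|\partial_kf(x)|\le2\sqrt{d\delta'}$. We return $x$, which has
$$\mathrm{gap}_k(x)\le\delta'+4\sqrt{d\delta'}\le\delta.$$

Each invocation makes $O(\log(1/\delta'))$ recursive calls and queries. Starting from $k=d$ and $\delta=\varepsilon$, the total is $2^{O(d^2)}\log^d(d/\varepsilon)$. ∎

## B Proof of Lemma 14

By (2) and the product rule,
$$\|\nabla\Phi_k\|=O^*(h_k/r_k)=O^*(N^{-2}),\qquad h_k\|\nabla^2\Phi_k\|=O^*(h_k^2/r_k^2)=O^*(N^{-4}).$$
Let $e_k$ be the $k$-th unit vector, and put $n_k=e_k-\nabla\Phi_k$. Then $\|n_k\|\le2$ and $\nabla u_k=n_k/w_k$. Differentiating $F_0$ gives
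$$\nabla F_0=z+\sum_kh_kS(u_k)\,n_k,$$
$$\nabla^2F_0=I+\sum_kN\,S'(u_k)\,n_kn_k^{\mathsf T}-\sum_kh_kS(u_k)\,\nabla^2\Phi_k.$$
In the Hessian, the first sum is positive semidefinite with norm at most $8dN$, and the second has norm $O^*(N^{-4})$. This proves the first claim.

Next, we have
$$G-\nabla F_0=\sum_kh_kS(u_k)\,\nabla\Phi_k.$$
This is bounded by $O^*(N^{-5})$, since $h_k\le N^{-3}$. The function $h_kS(u_k)$ has gradient $NS'(u_k)n_k$, whose norm is at most $4N$. So the Jacobian of $G-\nabla F_0$ has norm at most $4dN\cdot O^*(N^{-2})+O^*(N^{-4})=O^*(N^{-1})$.

The same gradient bound shows that $G$ is $O^*(N)$-Lipschitz. By (M1), the field $\widetilde G-G=\mu(\mathrm{clip}(G))$ is bounded by $\tau$ and is $O^*(\tau N)$-Lipschitz. Since $\tau\le N^{-8}$, the bounds on $E$ follow. ∎

## C Proof of Lemma 15

Choose $s$ uniformly from $[0,1)^d$. For $l=0,\dots,M$, partition $\mathbb R^d$ into the *cells of depth $l$*, which are the cubes $s+2^{-l}(n+[0,1)^d)$ with $n\in\mathbb Z^d$. These partitions are nested.

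Let $o_K$ be the centre of a cell $K$. Put $a_K=E(o_K)$ if $K$ has depth zero. Otherwise put $a_K=E(o_K)-E(o_{K'})$, where $K'$ is the parent of $K$. For a cell of depth $l$, we have
$$\|a_K\|\le2\alpha,\qquad2^l\|a_K\|\le\alpha+L\sqrt d.$$

Let $\chi_K$ be a $C^\infty$ cutoff that is supported in the interior of $K$, and that equals one at all points of $K$ whose distance from the boundary is at least $p2^{-l}$. Taking a product of one-dimensional cutoffs, we can ensure that $0\le\chi_K\le1$, $\|\nabla\chi_K\|=O^*(2^l/p)$, and $\|\nabla^2\chi_K\|=O^*(4^l/p^2)$. Define
$$\psi(z)=\sum_K\chi_K(z)\,\langle a_K,\,z-o_K\rangle,$$
where the sum is over the cells of all depths $0,\dots,M$.

On a cell $K$ of depth $l$ we have $\|z-o_K\|\le\sqrt d\,2^{-l}$. So the term for $K$ has gradient of norm $O^*(\|a_K\|/p)$ and Hessian of norm $O^*(2^l\|a_K\|/p^2)$. Each point lies in one cell of each depth, which proves the first claim.

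Now fix $z$. At each depth, the position of $z$ within its cell is uniformly distributed. With probability at least $1-2dp(M+1)$, its distance from the boundary of its cell exceeds $p2^{-l}$ at every depth $l$. In that case, the cutoffs of all the cells containing $z$ equal one near $z$. Hence
$$\nabla\psi(z)=\sum_{K\ni z}a_K=E(o),$$
where $o$ is the centre of the cell of depth $M$ that contains $z$. Since $\|z-o\|\le\sqrt d\,2^{-M}$, the second claim follows. ∎

## D Proof of Lemma 20

In this proof, $C$ denotes constants that depend only on $V$. Absolute values of vectors, and inequalities between them, are taken entrywise.

**A generic basis.** For a set $I$ of rows, let $V_I$ be the corresponding submatrix, and let $\rho(I)$ be its rank. Choose an invertible matrix $T$ such that, for every $I$, the first $\rho(I)$ columns of $V_IT$ are linearly independent. Such a matrix exists, because each of these finitely many conditions holds outside the zero set of a nonzero polynomial in the entries of $T$. For $a\in\mathbb R^k$ with $k\le d$, let $\Lambda a\in\mathbb R^m$ be the result of padding $a$ with zeros and multiplying it by $VT$.

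**Choosing corrections.** We claim that, for each $1\le k<d$, there is a Lipschitz map $n_k$ from the unit sphere of $\mathbb R^k$ to $\mathbb R^k$ such that
$$|\Lambda(n_k(a),1)|\le C\,|\Lambda a|\quad\text{for all unit vectors }a.\tag{6}$$

Fix a unit vector $a$, and let $I$ be the set of zero entries of $\Lambda a$. The first $k$ columns of $V_IT$ are dependent, so $\rho(I)<k$. These columns therefore span the column space of $V_IT$. Hence there is a vector $n\in\mathbb R^k$ such that $\Lambda(n,1)$ vanishes on $I$.

The entries of $\Lambda a'$ outside $I$ are bounded away from zero for $a'$ near $a$. So $|\Lambda(n,1)|\le C_a|\Lambda a'|$ on a neighbourhood of $a$, for some constant $C_a$. Cover the sphere by finitely many such neighbourhoods, and combine their vectors $n$ with a Lipschitz partition of unity. Since $\Lambda(n,1)$ is affine in $n$, the resulting map satisfies (6).

**The mask.** Put $\eta_1=1$, $\eta_{k+1}=\tau^3\eta_k^2$, and $\sigma_k=\tau\eta_k/2$. Note that $\eta_{k+1}/\sigma_k=2\tau^2\eta_k$. Extend $n_k$ to $\mathbb R^k$ by
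$$\nu_k(a)=\min\{1,\|a\|/\sigma_k\}\;n_k(a/\|a\|),\qquad\nu_k(0)=0.$$
This map is bounded by $C$ and is $(C/\sigma_k)$-Lipschitz.

Given $g\in[-3,3]^d$, define vectors $a^{(k)}\in\mathbb R^k$ by $a^{(1)}=g_1$ and
$$a^{(k+1)}=(a^{(k)},0)+\eta_{k+1}g_{k+1}\,\big(\nu_k(a^{(k)}),1\big).$$
Let $A=T\,\mathrm{diag}(\eta_1,\dots,\eta_d)$, and define $\mu$ by $a^{(d)}_j=\eta_j(g_j+\mu_j(g))$. Then $VA(g+\mu(g))=\Lambda a^{(d)}$. Since $\eta_d=\tau^{3(2^{d-1}-1)}$, the size is at most $\tau^{-3\cdot2^d}$ for small $\tau$.

**Property (M1).** For small $\tau$, induction on $k$ shows that each $a^{(k)}$ is a $2$-Lipschitz function of $g$. So the map
$$g\mapsto\eta_{k+1}g_{k+1}\,\nu_k(a^{(k)})$$
has supremum and Lipschitz constant at most $C\tau^2\eta_k$. It contributes only to the entries $j\le k$, and in the definition of $\mu_j$ it is divided by $\eta_j\ge\eta_k$. Thus $\mu$ has supremum and Lipschitz constant at most $C\tau^2\le\tau$.

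**Property (M2).** Suppose that $|g_k|\ge\tau$. For every $j\ge k$, the $k$-th entry of $a^{(j)}$ differs from $\eta_kg_k$ by at most $C\tau^2\eta_k$. Hence $\|a^{(j)}\|\ge\sigma_k\ge\sigma_j$. For $k\le j<d$, inequality (6) now gives
$$|\Lambda a^{(j+1)}-\Lambda a^{(j)}|\le\frac{3C\eta_{j+1}}{\sigma_j}\,|\Lambda a^{(j)}|\le\tfrac12|\Lambda a^{(j)}|.$$
It follows that $\mathrm{sgn}\,\Lambda a^{(d)}=\mathrm{sgn}\,\Lambda a^{(k)}$, and the latter depends only on $g_1,\dots,g_k$. ∎
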